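\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\bxi}{\boldsymbol\xi}

\begin{document}
\title{\Large\bf A short proof of sharp propagation of chaos for mean-field backward stochastic differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

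\noindent\textbf{Abstract.}
Gao, Hu and Wen proved that $m$ out of $n$ interacting forward-backward particles are within squared Wasserstein distance $Cm^2/n^2$ of independent copies of their mean-field limit. Their proof rests on a forward estimate of Arnese and Lacker, which is obtained from an entropy hierarchy and weak error expansions on the space of measures. We give a short, self-contained proof of the whole theorem that uses neither tool. The key observation is that the paths of $m$ particles carry information of order only $m/n$ about the noise of the others. Two measure derivatives of the drift suffice, instead of six. A martingale lemma used in the proof also gives the companion weak rate $n^{-1}$.

\medskip
\noindent\textbf{Key words:} propagation of chaos; mean-field BSDEs; Wasserstein distance; relative entropy; innovation process; weak approximation.

\medskip
\noindent\textbf{2020 Mathematics Subject Classification:} Primary 60H10; Secondary 60H30, 60K35.

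\section{Introduction}

In a system of $n$ diffusions with smooth mean-field interaction, synchronous coupling places $m$ particles within squared Wasserstein distance $Cm/n$ of independent copies of the limit. With nondegenerate additive noise the optimal order is smaller, namely $m^2/n^2$. Gao, Hu and Wen \cite{GHW} extended this rate to backward particles that interact through both their values and their martingale integrands. The purpose of this paper is to give a simpler proof of their theorem, including the forward estimate in which most of its difficulty lies.

\subsection{The particle system and its limit}

Let $T>0$, and let $(X_0^i,W^i)_{i\le n}$ be independent copies of $(X_0,W)$, where $W$ is a $d$-dimensional Brownian motion independent of $X_0\in\R^d$. We use the augmented filtrations generated by these data. Given deterministic measurable coefficients, the particles $X^i\in\R^d$, $Y^i\in\R^k$, $Z^{i,j}\in\R^{k\times d}$ solve
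\begin{align}
X^i_t&=X^i_0+\int_0^tb(s,X^i_s,\theta^n_s)ds+\int_0^t\sigma(s,X^i_s,\theta^n_s)dW^i_s,\label{eq:Xn}\\
Y^i_t&=h(X^i_T,\theta^n_T)+\int_t^Tf(s,X^i_s,\theta^n_s,Y^i_s,\mu^n_s,Z^{i,i}_s,\nu^n_s)ds-\sum_{j=1}^n\int_t^TZ^{i,j}_sdW^j_s.\label{eq:Yn}
\end{align}
Here $\theta^n_s,\mu^n_s,\nu^n_s$ are the empirical measures of $(X^i_s)_i$, $(Y^i_s)_i$ and $(Z^{i,i}_s)_i$. Writing $\PP_\eta$ for the law of $\eta$ and $\theta_t=\PP_{X_t}$, the limit is
\begin{align}
X_t&=X_0+\int_0^tb(s,X_s,\theta_s)ds+\int_0^t\sigma(s,X_s,\theta_s)dW_s,\label{eq:X}\\
Y_t&=h(X_T,\theta_T)+\int_t^Tf(s,X_s,\theta_s,Y_s,\PP_{Y_s},Z_s,\PP_{Z_s})ds-\int_t^TZ_sdW_s.\label{eq:Y}
\end{align}

\subsection{Main results and method}

\paragraph{Sharp Wasserstein estimates.}
Suppose that $\sigma$ is a constant invertible matrix and that the decoupling field satisfies the first-order cancellation condition of \cite{GHW}. Theorem~\ref{thm:main} gives, on path space and for all $1\le m\le n$,
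\[
\W_2^2\Big(\PP_{(X^i,Y^i,Z^{i,i})_{i\le m}},\PP_{(X,Y,Z)}^{\otimes m}\Big)\le C\frac{m^2}{n^2},
\qquad \E\int_0^T\sum_{j\ne i}|Z^{i,j}_t|^2dt\le\frac C{n^2}.
\]
It contains every assertion of the main theorem \cite[Theorem 4.8]{GHW}, under a weaker hypothesis on $b$. The optimality of the order $m^2/n^2$ is shown by examples in \cite{GHW}, which we do not repeat.

\paragraph{Sharp weak estimates.}
Theorem~\ref{thm:weak} gives the order $n^{-1}$ for smooth test functions, without cancellation and for a general, possibly degenerate, diffusion coefficient. It covers both sets of hypotheses of \cite[Theorem 5.12]{GHW} by one argument. It is not needed for Theorem~\ref{thm:main}.

\paragraph{The information bound.}
Tag $m$ particles. The drift of each differs from the limiting drift by $O(n^{-1/2})$. By Girsanov's theorem, their paths therefore carry information $O(m/n)$ about the noise of the untagged particles. The mean field is a $C/n$-Lipschitz function of each noise, so a transport inequality shows that this information shifts its conditional mean by only $n^{-1/2}(m/n)^{1/2}=\sqrt m/n$. Thus, \emph{in their own filtration}, the tagged particles have drift errors of order $\sqrt m/n$. Squaring and summing over the $m$ particles gives $m^2/n^2$.

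The argument works with one value of $m$ at a time and closes by a scalar Gronwall inequality. The bias caused by the nonlinear dependence on the measure is handled by Lemma~\ref{lem:mart}, which expands a functional along the Doob martingale of the empirical measure.

\subsection{Related literature}

Synchronous coupling is presented in Sznitman \cite{Sz}; for backward systems see Buckdahn, Djehiche, Li and Peng \cite{BDLP} and Lauri\`ere and Tangpi \cite{LT}. Lacker \cite{La} discovered the rate $m^2/n^2$ for pairwise interactions, using a hierarchy of inequalities that links the entropies of $m$ and $m+1$ particles. Arnese and Lacker \cite{AL} treated nonlinear interactions with six bounded derivatives (two when $d=1$). They combine the hierarchy with a remainder estimate based on the weak error calculus of Chassagneux, Szpruch and Tse \cite{CST}. The Wasserstein theorem of \cite{GHW} invokes \cite{AL}. The weak theorem of \cite{GHW} uses either third-order regularity of the McKean--Vlasov flow in its initial law, or a result of Frikha and Song \cite{FS}. We use none of these estimates.

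Several of our ingredients come from earlier work. Projecting the drift onto the filtration of the tagged particles, and combining a conditional transport inequality with the entropy chain rule, are ideas of \cite{La}. There they are applied to one further particle; we apply them to all the remaining noises at once. Bounding a bias by mutual information is familiar in statistics from Russo and Zou \cite{RZ} and Xu and Raginsky \cite{XR}. Resampling one input is the Efron--Stein method, used for mean-field systems by Duerinckx \cite{Du} and by Bernou and Duerinckx \cite{BD}. For i.i.d.\ samples, Lemma~\ref{lem:mart}(i) reduces to the telescoping argument in \cite[proof of Lemma 5.6]{GHW}; see also \cite{CST}. Bencheikh and Jourdain \cite{BJ} obtained the weak rate from a linear Kolmogorov equation for interactions through moments.

The passage from forward to backward particles (Lemmas~\ref{lem:lift} and \ref{lem:cancel}, and the final step of each theorem) is the comparison method of \cite{GHW}, which has antecedents in \cite{CDLL,GPW}. We prove it in condensed form and claim no novelty for it. The new proofs are those of Propositions~\ref{prop:forward} and \ref{prop:weak}.

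\paragraph{Organization of the paper.}
Section~\ref{sec:pre} collects standard facts and proves the martingale lemma. Section~\ref{sec:lift} compares the backward particles with the decoupling field. The Wasserstein estimate is proved in Section~\ref{sec:W} and the weak estimate in Section~\ref{sec:weak}.

\section{Preliminaries}\label{sec:pre}

We write $\|\cdot\|_2$ for the norm of $L^2(\PP)$, and $\|\cdot\|_\infty$ and $\|\cdot\|_{L^2}$ for the supremum and $L^2$ norms on $[0,T]$. Products of Euclidean spaces carry the Euclidean norm. Let $\langle g,\mu\rangle=\int g\,d\mu$, let $\mathcal P_2$ be the set of laws on $\R^d$ with finite second moment, and let $\W_p$ be the Wasserstein distance. Recall that $\W_1(\mu,\nu)=\sup_{\Lip g\le1}\langle g,\mu-\nu\rangle$. Relative entropy is denoted by $H$. A law $\gamma$ satisfies $T_1(\kappa)$ if $\W_1^2(\pi,\gamma)\le2\kappa H(\pi\mid\gamma)$ for all $\pi$ with finite first moment. Constants $C$ never depend on $m,n,i,t$.

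We use three classical facts. In (F2) and (F3), $B$ is a multidimensional Brownian motion in some filtration, and $u$ is progressive with $\E\|u\|_{L^2}^2<\infty$.

\begin{enumerate}[(F1)]
\item A law $\gamma$ on a separable Banach space satisfies some $T_1(\kappa)$ if and only if $\int e^{c\|w\|^2}\gamma(dw)<\infty$ for some $c>0$. If it satisfies $T_1(\kappa)$, then $\gamma^{\otimes N}$ satisfies $T_1(N\kappa)$ for the norm $\sum_j\|w^j\|$. See \cite[Theorem 22.10 and Proposition 22.5]{Vi}.

\item (F\"ollmer \cite{Fo}.) If $\eta$ is measurable at time $0$, then
\[
H\big(\PP_{(\eta,\,B+\int_0^\cdot u_sds)}\mid\PP_{(\eta,B)}\big)\le\tfrac12\E\|u\|_{L^2}^2 .
\]
For bounded $\|u\|_{L^2}$ this is Girsanov's theorem and data processing. The general case follows by stopping and the lower semicontinuity of $H$.

\item (Innovation theorem \cite[Chapter 7]{LS}.) Suppose that $B+\int_0^\cdot u_sds$ is adapted to a smaller filtration $(\mathscr G_t)$, and let $\widehat u_t$ be a progressive version of $\E[u_t\mid\mathscr G_t]$. Then $B+\int_0^\cdot(u_s-\widehat u_s)ds$ is a $(\mathscr G_t)$-Brownian motion. Indeed, it is a continuous $(\mathscr G_t)$-martingale with the same bracket as $B$.
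\end{enumerate}

\begin{definition}
A map $\phi:\mathcal P_2\to\R$ is \emph{$L$-smooth} if for each $\mu$ there is a Lipschitz function $g_\mu$ such that
\[
|\phi(\nu)-\phi(\mu)-\langle g_\mu,\nu-\mu\rangle|\le L\,\W_1^2(\mu,\nu)\qquad\text{for all }\nu\in\mathcal P_2 .
\]
Vector- and matrix-valued maps are treated componentwise.
\end{definition}

\begin{remark}\label{rem:smooth}
Let $D_\mu$ denote the Lions derivative. Suppose that $D_\mu\phi(\mu)(v)$ is Lipschitz in $(\mu,v)$ and that $|D_\mu\phi|,|D_\mu^2\phi|\le L$. Then $\phi$ is $L$-Lipschitz for $\W_1$ and $L$-smooth. Indeed, differentiating the lift along a segment between two coupled random variables shows that $\phi$ and $D_\mu\phi(\cdot)(v)$ are $L$-Lipschitz for $\W_1$. By \cite[Proposition 5.51]{CD}, there are functions $g_\mu$ with $\nabla g_\mu=D_\mu\phi(\mu)$ and
\begin{equation}\label{eq:flat}
\phi(\nu)-\phi(\mu)=\int_0^1\langle g_{\mu+\lambda(\nu-\mu)},\nu-\mu\rangle\,d\lambda .
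\end{equation}
Since $\Lip(g_{\mu+\lambda(\nu-\mu)}-g_\mu)\le L\W_1(\mu,\nu)$, smoothness follows.
\end{remark}

\begin{lemma}\label{lem:mart}
Let $\Theta$ be a $\mathcal P_2$-valued function of independent variables $\zeta^1,\dots,\zeta^n$, with mean $\rho=\E\Theta\in\mathcal P_2$. Let $\Theta^j$ be obtained by replacing $\zeta^j$ with an independent copy, and assume that $\|\W_1(\Theta,\Theta^j)\|_2\le K/n$ for all $j$. Set $\mathscr H_j=\sigma(\zeta^1,\dots,\zeta^j)$.
\begin{enumerate}[\rm(i)]
\item If $\phi$ is $L$-smooth, then $|\E\phi(\Theta)-\phi(\rho)|\le LK^2/n$.
\item If $(\phi_w)$ is a measurable family of $L$-smooth maps that are $L$-Lipschitz for $\W_1$, then
\[
\big\|\E[\phi_{\zeta^1}(\Theta)-\phi_{\zeta^1}(\rho)\mid\mathscr H_m]\big\|_2\le L(K^2+2K)\frac{\sqrt m}n,\qquad1\le m\le n .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The random measures $M_j=\E[\Theta\mid\mathscr H_j]$ run from $M_0=\rho$ to $M_n=\Theta$. Since $M_{j-1}=\E[\Theta^j\mid\mathscr H_j]$, convexity of $\W_1$ gives $\E\W_1^2(M_{j-1},M_j)\le K^2/n^2$. Expand $\phi(M_j)$ around $M_{j-1}$. Given $\mathscr H_{j-1}$, the measure $M_{j-1}$ is fixed and is the mean of $M_j$, so the linear term has conditional mean zero. Hence $|\E\phi(M_j)-\E\phi(M_{j-1})|\le LK^2/n^2$. Sum over $j$.

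(ii) Fix $w$. The martingale $\E[\phi_w(\Theta)\mid\mathscr H_j]$ has orthogonal increments $\E[\phi_w(\Theta)-\phi_w(\Theta^j)\mid\mathscr H_j]$, each of norm at most $LK/n$. Together with (i), this gives
\[
\big\|\E[\phi_w(\Theta)-\phi_w(\rho)\mid\mathscr H_m]\big\|_2\le L(K\sqrt m+K^2)/n .
\]
Integrating out $\zeta^1$ does not increase this norm, and it replaces $\Theta$ by $\Theta^1$. The resulting variable is independent of $\zeta^1$, so we may substitute $w=\zeta^1$. Changing $\Theta^1$ back to $\Theta$ costs at most $LK/n$.
\end{proof}

\section{Comparison with the decoupling field}\label{sec:lift}

The following two hypotheses are in force from now on. The first is \cite[Assumption 1]{GHW} for deterministic coefficients and $p=q=2$.

\begin{assumption}\label{A1}
We have $\E|X_0|^2<\infty$. With $\W_2$ on the measure arguments, and uniformly for almost every $t$, the maps $b,\sigma,h$ are Lipschitz in $(x,\theta)$, and $f$ is Lipschitz in $(x,\theta,\mu,z,\nu)$ uniformly in $y$. The map $f$ is continuous in $y$ and satisfies $(y-y')\cdot(f(\dots,y,\dots)-f(\dots,y',\dots))\le\beta|y-y'|^2$ for a constant $\beta$. For every $M$,
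\[
\int_0^T\Big(|b(t,0,\delta_0)|+|\sigma(t,0,\delta_0)|^2+\sup_{|y|\le M}|f(t,0,\delta_0,y,\delta_0,0,\delta_0)|\Big)dt<\infty .
\]
\end{assumption}

The forward equations then have unique strong solutions, with second moments bounded uniformly in $n$. System \eqref{eq:Yn} is an $\R^{nk}$-valued BSDE whose generator is continuous and monotone in $y$ and Lipschitz in $z$. It has a unique square-integrable solution by \cite[Theorem 4.2]{BDHPS}. Uniqueness makes the law of the whole system invariant under relabelling of the particles.

Put $\alpha=\sigma\sigma^\top$ and $\mathcal L_{t,\mu}g(x)=Dg(x)b(t,x,\mu)+\frac12\Tr(\alpha(t,x,\mu)D^2g(x))$. For a field $U(t,x,\mu)\in\R^k$, set $V=D_xU\,\sigma$ and
\[
\bar f(t,x,\mu)=f\big(t,x,\mu,U(t,x,\mu),U(t,\cdot,\mu)_\#\mu,V(t,x,\mu),V(t,\cdot,\mu)_\#\mu\big).
\]

\begin{assumption}\label{A2}
There is a solution $U$ of the master equation
\[
\partial_tU+\mathcal L_{t,\mu}U+\int\Big(D_\mu U(v)\,b(t,v,\mu)+\tfrac12\Tr\big(\alpha(t,v,\mu)D_vD_\mu U(v)\big)\Big)\mu(dv)+\bar f=0,\qquad U(T,\cdot,\cdot)=h .
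\]
The functions $U$ and $\partial_tU$ are jointly continuous and of linear growth in $(x,\mu)$. The derivatives $D_xU$, $D_x^2U$, $D_\mu U$, $D_vD_\mu U$, $D_xD_\mu U=D_\mu D_xU$ and $D^2_\mu U$ are jointly continuous and bounded.
\end{assumption}

Write $\sigma^j_t=\sigma(t,X^j_t,\theta^n_t)$, and likewise $\alpha^j_t$. Define
\[
U^i_t=U(t,X^i_t,\theta^n_t),\qquad V^i_t=V(t,X^i_t,\theta^n_t),\qquad r^{i,j}_t=\tfrac1nD_\mu U(t,X^i_t,\theta^n_t)(X^j_t)\,\sigma^j_t .
\]

\begin{lemma}\label{lem:lift}
Suppose that $\sup_n\E\int_0^T|\sigma^1_t|^4dt<\infty$. Then $Y_t=U(t,X_t,\theta_t)$, $Z_t=V(t,X_t,\theta_t)$ is the unique square-integrable solution of \eqref{eq:Y}, and
\[
\E\Big[\|Y^i-U^i\|_\infty^2+\|Z^{i,i}-V^i\|_{L^2}^2+\sum_{j\ne i}\|Z^{i,j}-r^{i,j}\|_{L^2}^2\Big]\le\frac C{n^2}.
\]
\end{lemma}

\begin{proof}
If $\mu$ is the empirical measure of $(x^1,\dots,x^n)$, then $\partial_{x^j}[\phi(\mu)]=\frac1nD_\mu\phi(\mu)(x^j)$; see \cite[Proposition 5.35]{CD}. Using this rule twice, It\^o's formula and the master equation give
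\begin{equation}\label{eq:ito}
dU^i_t=\big(R^i_t-\bar f(t,X^i_t,\theta^n_t)\big)dt+V^i_tdW^i_t+\sum_jr^{i,j}_tdW^j_t,
\end{equation}
where, with the derivatives evaluated at $(t,X^i_t,\theta^n_t)$,
\[
R^i_t=\frac1n\Tr\big(\alpha^i_tD_xD_\mu U(X^i_t)\big)+\frac1{2n^2}\sum_j\Tr\big(\alpha^j_tD_\mu^2U(X^j_t,X^j_t)\big).
\]
In particular, $\E\|R^i\|_{L^2}^2+\E\|r^{i,i}\|_{L^2}^2\le C/n^2$.

Let $y^i=Y^i-U^i$ and $z^{i,j}=Z^{i,j}-\mathbf 1_{\{i=j\}}V^i-r^{i,j}$. Then $y^i_T=0$ and $dy^i=-k^idt+\sum_jz^{i,j}dW^j$, where $k^i-R^i$ is the difference of the generators in \eqref{eq:Yn} and \eqref{eq:ito}. Assumption~\ref{A1} gives $y^i\cdot k^i\le\beta|y^i|^2+C|y^i|\eta^i$, with
\[
\eta^i=|R^i|+|Z^{i,i}-V^i|+\Big(\frac1n\sum_j|y^j|^2\Big)^{1/2}+\Big(\frac1n\sum_j|Z^{j,j}-V^j|^2\Big)^{1/2}.
\]
By exchangeability, $\E|\eta^i|^2\le C\E(|y^i|^2+|z^{i,i}|^2+|R^i|^2+|r^{i,i}|^2)$. It\^o's formula for $|y^i|^2$ and Young's inequality yield
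\[
\E|y^i_t|^2+\frac12\E\int_t^T\sum_j|z^{i,j}_s|^2ds\le C\int_t^T\E|y^i_s|^2ds+\frac C{n^2}.
\]
Gronwall's lemma bounds the left side by $C/n^2$, and hence $\E\|\eta^i\|^2_{L^2}\le C/n^2$. The Burkholder--Davis--Gundy inequality in the same It\^o formula then bounds $\E\|y^i\|_\infty^2$ by $C/n^2$. This proves the estimate.

For the limit, It\^o's formula along a flow of laws \cite[Section 5.6]{CD} gives \eqref{eq:ito} for $U(t,X_t,\theta_t)$, without the terms $R$ and $r$. So the stated pair solves \eqref{eq:Y}. The computation above, with expectations in place of empirical averages and $R=r=0$, proves uniqueness.
\end{proof}

\section{Sharp propagation of chaos in Wasserstein distance}\label{sec:W}

In this section $\sigma$ is a constant matrix $\Sigma$, so Lemma~\ref{lem:lift} applies. The next hypothesis is the cancellation condition \cite[Assumption 4]{GHW}.

\begin{assumption}\label{A3}
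There are $\chi\in C_b^{1,2}([0,T]\times\R^d;\R^\ell)$ and measurable maps $G,B$ with the following properties, where $\Phi_t(\mu)=\langle\chi(t,\cdot),\mu\rangle$ and $A_t=\Phi_t(\theta_t)$.
\begin{enumerate}[\rm(i)]
\item $U(t,x,\mu)=G(t,x,\Phi_t(\mu))$, and $D_aG(t,x,A_t)=0$ for all $(t,x)$.
\item $G$ and $D_xG$ have bounded continuous first and second derivatives in $a$, and $D_aD_xG=D_xD_aG$.
\item $\langle(\partial_t+\mathcal L_{t,\mu})\chi(t,\cdot),\mu\rangle=B(t,\Phi_t(\mu))$ for all $(t,\mu)$, where $B(t,\cdot)$ is Lipschitz uniformly in $t$ and $B(\cdot,0)$ is bounded.
\end{enumerate}
\end{assumption}

\begin{lemma}\label{lem:cancel}
Under Assumption~\ref{A3}, the processes $\widehat Y^i_t=U(t,X^i_t,\theta_t)$ and $\widehat Z^i_t=V(t,X^i_t,\theta_t)$ satisfy
\[
\E\Big[\|Y^i-\widehat Y^i\|_\infty^2+\|Z^{i,i}-\widehat Z^i\|_{L^2}^2+\sum_{j\ne i}\|Z^{i,j}\|_{L^2}^2\Big]\le\frac C{n^2}.
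\]
\end{lemma}

\begin{proof}
Let $A^n_t=\Phi_t(\theta^n_t)$ and $q=\|A^n-A\|_\infty$. By It\^o's formula and (iii),
\[
A^n_t-A_t=(A^n_0-A_0)+\frac1n\sum_j\int_0^tD_x\chi(s,X^j_s)\Sigma\,dW^j_s+\int_0^t\big(B(s,A^n_s)-B(s,A_s)\big)ds .
\]
The first term is an average of $n$ bounded centered i.i.d.\ variables, and the second is a martingale with bracket at most $C/n$. Their suprema have fourth moments at most $C/n^2$, so Gronwall's lemma gives $\E q^4\le C/n^2$.

Both $D_aG$ and $D_aD_xG$ vanish at $a=A_t$, and $D_\mu U=D_aG\,D_v\chi$. Taylor's formula therefore gives
\[
|U^i_t-\widehat Y^i_t|+|V^i_t-\widehat Z^i_t|\le Cq^2,\qquad\sum_j|r^{i,j}_t|^2\le Cq^2/n .
\]
Now apply Lemma~\ref{lem:lift}.
\end{proof}

We turn to the forward particles. Set $F_{m,n}=\W^2_{2,\|\cdot\|_\infty}(\PP_{(X^1,\dots,X^m)},\PP_X^{\otimes m})$.

\begin{assumption}\label{A4}
The matrix $\Sigma$ is invertible and $\PP_{X_0}$ satisfies a $T_1$ inequality. For some $L$ and all $(t,x)$, the map $b(t,x,\cdot)$ is $L$-Lipschitz for $\W_1$ and $L$-smooth.
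\end{assumption}

In \cite[Assumption 5]{GHW} the conditions on $\Sigma$ and $X_0$ are the same, and $b$ has bounded Lipschitz derivatives of orders one to six. By Remark~\ref{rem:smooth}, this implies Assumption~\ref{A4}.

\begin{proposition}\label{prop:forward}
Under Assumption~\ref{A4}, $F_{m,n}\le Cm^2/n^2$ for all $1\le m\le n$.
\end{proposition}

\begin{proof}
The inputs $\xi^i=X^i_0+\Sigma W^i$ are i.i.d.\ in $\mathcal C=C([0,T];\R^d)$. By (F1), their law $\gamma$ satisfies a $T_1$ inequality, since $|X_0|$ and $\|W\|_\infty$ have Gaussian tails.

As the noise is additive, the forward equations can be solved path by path. For $w\in\mathcal C$, let $S(w)$ solve $x_t=w_t+\int_0^tb(s,x_s,\theta_s)ds$. For $\mathbf w\in\mathcal C^n$, let $\Theta_t(\mathbf w)$ be the empirical measure at time $t$ of the solution of \eqref{eq:Xn} with inputs $\mathbf w$. Thus $S_\#\gamma=\PP_X$ and $\theta^n_t=\Theta_t(\bxi)$. Gronwall's lemma, applied in the second case to the average distance between corresponding particles, gives
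\begin{equation}\label{eq:lip}
|S(w)_t-S(w')_t|\le C\sup_{s\le t}|w_s-w'_s|,\qquad
\W_1(\Theta_t(\mathbf w),\Theta_t(\mathbf w'))\le\frac Cn\sum_j\|w^j-w'^j\|_\infty .
\end{equation}
Let $\rho_t=\E\theta^n_t=\PP_{X^1_t}$, and define
\[
\Delta^i_t=b(t,X^i_t,\theta^n_t)-b(t,X^i_t,\theta_t),\qquad
J_t(\mathbf w)=b(t,S(w^1)_t,\Theta_t(\mathbf w))-b(t,S(w^1)_t,\rho_t).
\]
Then $X^i=S(\widetilde\xi^i)$, where $\widetilde\xi^i=\xi^i+\int_0^\cdot\Delta^i_sds$. By \eqref{eq:lip} and Lemma~\ref{lem:mart}(ii),
\begin{equation}\label{eq:J}
\big\|\E[J_t(\bxi)\mid\xi^1,\dots,\xi^l]\big\|_2\le C\sqrt l/n,\qquad1\le l\le n .
\end{equation}
If $\boldsymbol\zeta$ is any random element of $\mathcal C^n$ with $\zeta^1\sim\gamma$, then $\W_1(\rho_t,\theta_t)\le\|X^1_t-S(\zeta^1)_t\|_2$. The Lipschitz bounds on $b$ and \eqref{eq:lip} therefore give
\begin{equation}\label{eq:compare}
\|\Delta^1_t-J_t(\boldsymbol\zeta)\|_2\le C\|X^1_t-S(\zeta^1)_t\|_2+\frac Cn\sum_j\big(\E\|\xi^j-\zeta^j\|_\infty^2\big)^{1/2}.
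\end{equation}

\emph{Step 1: the size of the drift error.}
Take $\boldsymbol\zeta=\bxi$ in \eqref{eq:compare} and $l=n$ in \eqref{eq:J}. Since $X^1=S(\widetilde\xi^1)$, we get $\|\Delta^1_t\|_2^2\le C/n+C\int_0^t\|\Delta^1_s\|_2^2ds$. Hence
\begin{equation}\label{eq:crude}
\|\Delta^i_t\|_2^2\le C/n .
\end{equation}

\emph{Step 2: the coupling.}
Let $(\mathscr G_t)$ be the augmented filtration of $(X^1,\dots,X^m)$. It is also that of $(\widetilde\xi^1,\dots,\widetilde\xi^m)$, because $\widetilde\xi^i=X^i-\int_0^\cdot b(s,X^i_s,\theta_s)ds$. Put $\widehat\Delta^i_t=\E[\Delta^i_t\mid\mathscr G_t]$ and
\[
\bar\xi^i=\widetilde\xi^i-\int_0^\cdot\widehat\Delta^i_sds\quad(i\le m),\qquad\bar\xi^j=\xi^j\quad(j>m),\qquad e(t)=\int_0^t\|\widehat\Delta^1_s\|_2^2ds .
\]
By (F3), $(\Sigma^{-1}(\bar\xi^i-X^i_0))_{i\le m}$ is a $(\mathscr G_t)$-Brownian motion, and so is independent of $(X^i_0)_{i\le m}$. Thus $(\bar\xi^1,\dots,\bar\xi^m)$ is $\mathscr G_T$-measurable and has law $\gamma^{\otimes m}$. By \eqref{eq:lip} and exchangeability, $\E\sup_{s\le t}|X^i_s-S(\bar\xi^i)_s|^2\le Ce(t)$ for $i\le m$. Consequently,
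\begin{equation}\label{eq:Fe}
F_{m,n}\le Cm\,e(T).
\end{equation}
Also, $\E\|\xi^i-\bar\xi^i\|_\infty^2\le C/n$ for $i\le m$, by \eqref{eq:crude}. So \eqref{eq:compare} gives
\begin{equation}\label{eq:near}
\|\Delta^1_t-J_t(\bar\bxi)\|_2\le C\sqrt{e(t)}+Cm/n^{3/2}\le C\sqrt{e(t)}+C\sqrt m/n .
\end{equation}

\emph{Step 3: the information bound.}
Let $\pi$ be the conditional law of $(\xi^{m+1},\dots,\xi^n)$ given $\mathscr G_T$, and let $\gamma'=\gamma^{\otimes(n-m)}$. (When $m=n$, both are the trivial law.) The chain rule for entropy, (F2) and \eqref{eq:crude} give
\begin{equation}\label{eq:info}
\E H(\pi\mid\gamma')\le H\big(\PP_{(\widetilde\xi^1,\dots,\widetilde\xi^m,\xi^{m+1},\dots,\xi^n)}\mid\gamma^{\otimes n}\big)
\le\frac12\sum_{i\le m}\E\|\Sigma^{-1}\Delta^i\|_{L^2}^2\le C\frac mn .
\end{equation}
The random function $g=J_t(\bar\xi^1,\dots,\bar\xi^m,\cdot)$ on $\mathcal C^{n-m}$ is $\mathscr G_T$-measurable, so
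\[
\E[J_t(\bar\bxi)\mid\mathscr G_T]=\langle g,\gamma'\rangle+\langle g,\pi-\gamma'\rangle .
\]
The first term has the same law as $\E[J_t(\bxi)\mid\xi^1,\dots,\xi^m]$, so its norm is at most $C\sqrt m/n$ by \eqref{eq:J}. By \eqref{eq:lip}, $g$ is $C/n$-Lipschitz for the norm $\sum_j\|w^j\|_\infty$. Hence (F1) and \eqref{eq:info} give
\[
\E|\langle g,\pi-\gamma'\rangle|^2\le\frac C{n^2}\E\W_1^2(\pi,\gamma')\le\frac Cn\E H(\pi\mid\gamma')\le C\frac m{n^2}.
\]
Combining these two bounds with \eqref{eq:near}, we obtain
\[
\|\widehat\Delta^1_t\|_2^2\le\big\|\E[\Delta^1_t\mid\mathscr G_T]\big\|_2^2\le Ce(t)+Cm/n^2 .
\]
Gronwall's lemma yields $e(T)\le Cm/n^2$, and \eqref{eq:Fe} finishes the proof.
\end{proof}

\begin{remark}
Applying (F2) in the filtration $(\mathscr G_t)$ to $\widetilde\xi^i=\bar\xi^i+\int_0^\cdot\widehat\Delta^i_sds$ also gives $H(\PP_{(X^1,\dots,X^m)}\mid\PP_X^{\otimes m})\le Cm\,e(T)\le Cm^2/n^2$. This is the finite-horizon entropy bound of \cite[Theorem 2.3]{AL}, now under Assumption~\ref{A4}.
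\end{remark}

Equip the $m$-particle triples $(\mathbf x,\mathbf y,\mathbf z)$ with the metric $d_m$ given by the norm $(\|\mathbf x\|_\infty^2+\|\mathbf y\|_\infty^2+\|\mathbf z\|_{L^2}^2)^{1/2}$. Let $P^{m,n}$ be the law of $(X^i,Y^i,Z^{i,i})_{i\le m}$.

\begin{theorem}\label{thm:main}
Let $\sigma\equiv\Sigma$, and let Assumptions~\ref{A1}--\ref{A3} hold. For all $1\le m\le n$ and $1\le i\le n$,
\[
\W^2_{2,d_m}\big(P^{m,n},\PP_{(X,Y,Z)}^{\otimes m}\big)\le C\Big(F_{m,n}+\frac m{n^2}\Big),\qquad
\E\int_0^T\sum_{j\ne i}|Z^{i,j}_t|^2dt\le\frac C{n^2},
\]
where $C$ depends only on $d,k,T,|\Sigma|$ and the constants in these assumptions. If Assumption~\ref{A4} holds as well, then
\[
\W^2_{2,\|\cdot\|_\infty}\big(\PP_{(Y^i)_{i\le m}},\PP_Y^{\otimes m}\big)+\W^2_{2,L^2}\big(\PP_{(Z^{i,i})_{i\le m}},\PP_Z^{\otimes m}\big)
\le\W^2_{2,d_m}\big(P^{m,n},\PP_{(X,Y,Z)}^{\otimes m}\big)\le C\frac{m^2}{n^2},
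\]
where $C$ may also depend on $\PP_{X_0}$, $|\Sigma^{-1}|$ and $L$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:cancel} gives the off-diagonal bound. It also shows that $P^{m,n}$ is within squared distance $Cm/n^2$ of the law of $(X^i,\widehat Y^i,\widehat Z^i)_{i\le m}$. That law and $\PP^{\otimes m}_{(X,Y,Z)}$ are the images of $\PP_{(X^1,\dots,X^m)}$ and $\PP_X^{\otimes m}$ under
\[
\mathbf x\longmapsto\big(x^i_t,\;U(t,x^i_t,\theta_t),\;D_xU(t,x^i_t,\theta_t)\Sigma\big)_{i\le m,\;t\le T}.
\]
Since $D_xU$ and $D_x^2U$ are bounded, this map is Lipschitz uniformly in $m$. The triangle inequality gives the first estimate, and Proposition~\ref{prop:forward} gives the bound $Cm^2/n^2$. Finally, the cost of any coupling of the triples dominates the sum of the costs of its $Y$- and $Z$-marginals.
\end{proof}

\section{Weak propagation of chaos}\label{sec:weak}

We return to a general $\sigma(t,x,\mu)$ and drop Assumptions~\ref{A3} and \ref{A4}. Write $\phi(x,\mu)\in\mathcal M_2$ if $D_x\phi$, $D_x^2\phi$, $D_\mu\phi$, $D_xD_\mu\phi$, $D_vD_\mu\phi$ and $D_\mu^2\phi$ are bounded and Lipschitz in all their variables. Let $[\phi]$ be the largest of these bounds and Lipschitz constants. The same notation is used for functions of $\mu$ alone.

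\begin{assumption}\label{A5}
The coefficients $b,\sigma,\alpha$ belong to $\mathcal M_2$ uniformly in $t$. They and their derivatives listed above are jointly continuous.
\end{assumption}

\begin{proposition}\label{prop:weak}
Under Assumption~\ref{A5}, $|\E\phi(\theta^n_t)-\phi(\theta_t)|\le C[\phi]/n$ for every functional $\phi\in\mathcal M_2$.
\end{proposition}

\begin{proof}
\emph{Step 1: resampling.}
Let $X'$ be the particle system in which $(X^j_0,W^j)$ is replaced by an independent copy. The quantity $\Lambda(t)=\frac1n\sum_i\|X^i_t-X'^i_t\|_2$ bounds the $L^2(\PP)$ norm of the $\W_1$ distance between the two empirical measures. As $b$ and $\sigma$ are Lipschitz for $\W_1$, It\^o's isometry and Gronwall's lemma give $\|X^i_t-X'^i_t\|_2^2\le C\int_0^t\Lambda(s)^2ds$ for $i\ne j$. The term $i=j$ is bounded. So $\Lambda(t)^2\le C/n^2+C\int_0^t\Lambda(s)^2ds$, and $\Lambda\le C/n$. With $\rho_t=\PP_{X^1_t}$, Lemma~\ref{lem:mart}(i) gives
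\begin{equation}\label{eq:gap}
|\E\phi(\theta^n_t)-\phi(\rho_t)|\le CL/n\qquad\text{for every $L$-smooth }\phi .
\end{equation}
Let $\mathcal T$ be the set of $g\in C^2(\R^d)$ with $|Dg|,|D^2g|,\Lip(D^2g)\le1$. The function $\delta(t)=\sup_{g\in\mathcal T}|\langle g,\rho_t-\theta_t\rangle|$ is finite and continuous. By \eqref{eq:flat},
\begin{equation}\label{eq:delta}
|\phi(\rho_t)-\phi(\theta_t)|\le C[\phi]\,\delta(t)\qquad\text{for }\phi\in\mathcal M_2 .
\end{equation}
In view of Remark~\ref{rem:smooth}, it remains to prove that $\delta\le C/n$.

\emph{Step 2: a linear equation.}
Fix $t$ and $g\in\mathcal T$. Let $X^{s,x}$ be the diffusion started from $x$ at time $s$ with coefficients $b(r,\cdot,\theta_r)$ and $\sigma(r,\cdot,\theta_r)$, and set $u(s,x)=\E g(X^{s,x}_t)$. These coefficients are continuous, with bounded continuous first and second spatial derivatives. By Kolmogorov's theorem \cite[Chapter 5, Sections 5--6]{Fr}, $u$ is $C^{1,2}$, solves $\partial_su+\mathcal L_{s,\theta_s}u=0$, and can be differentiated in $x$ under the expectation.

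The first and second variations of $X^{s,x}$ solve linear SDEs with bounded coefficients, so all their moments are bounded. Since the second derivatives of the coefficients are Lipschitz, the flow and both variations are Lipschitz in $x$ in every $L^p(\PP)$, by the Burkholder--Davis--Gundy and Gronwall inequalities. Thus $u(s,\cdot)\in C\mathcal T$.

Since $\langle g,\theta_t\rangle=\E u(0,X_0)$, It\^o's formula for $u(s,X^1_s)$ and exchangeability give
\[
\langle g,\rho_t-\theta_t\rangle=\int_0^t\E\Psi_s(\theta^n_s)\,ds,\qquad
\Psi_s(\mu)=\langle c^\mu,\mu\rangle,\qquad c^\mu=(\mathcal L_{s,\mu}-\mathcal L_{s,\theta_s})u(s,\cdot).
\]
The maps $\mu\mapsto c^\mu(x)$ belong to $\mathcal M_2$ uniformly in $(s,x)$. Moreover, $\Lip(c^\nu-c^\mu)\le C\W_1(\mu,\nu)$, because $D_\mu b$, $D_\mu\alpha$, $Du$ and $D^2u$ are bounded and Lipschitz in $x$. In particular $c^\mu$ is Lipschitz, as $c^{\theta_s}=0$. Now write
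\[
\Psi_s(\nu)-\Psi_s(\mu)=\langle c^\mu,\nu-\mu\rangle+\langle c^\nu-c^\mu,\mu\rangle+\langle c^\nu-c^\mu,\nu-\mu\rangle .
\]
The first term is linear in $\nu-\mu$. The second is linear up to $C\W_1^2(\mu,\nu)$, by Remark~\ref{rem:smooth}, and the third is at most $C\W_1^2(\mu,\nu)$ in absolute value. Hence $\Psi_s$ is $C$-smooth. By \eqref{eq:gap} and \eqref{eq:delta},
\[
|\E\Psi_s(\theta^n_s)|\le C/n+\sup_x|c^{\rho_s}(x)|\le C/n+C\delta(s).
\]
Therefore $\delta(t)\le C/n+C\int_0^t\delta(s)ds$, and Gronwall's lemma concludes the proof.
\end{proof}

On a Euclidean space, let $\mathcal F$ be the set of $\varphi\in C^3$ with $\sum_{l=0}^3\sup|D^l\varphi|+\Lip(D^3\varphi)\le1$, and set $d_{3,1}(\mu,\nu)=\sup_{\varphi\in\mathcal F}|\langle\varphi,\mu-\nu\rangle|$. For fixed $m$, define
\[
\Phi^Y_{t,\varphi}(\mu)=\int\varphi\big(U(t,x_1,\mu),\dots,U(t,x_m,\mu)\big)\,\mu^{\otimes m}(dx),
\]
and define $\Phi^Z_{t,\varphi}$ in the same way with $V$ in place of $U$. Let $\varepsilon^Y_t=\sup_{\varphi\in\mathcal F}|\E\Phi^Y_{t,\varphi}(\theta^n_t)-\Phi^Y_{t,\varphi}(\theta_t)|$, and likewise $\varepsilon^Z_t$.

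\begin{theorem}\label{thm:weak}
Let Assumptions~\ref{A1}, \ref{A2} and \ref{A5} hold. For $1\le m\le n$,
\begin{multline*}
\sup_{t\le T}d_{3,1}\big(\PP_{(Y^i_t)_{i\le m}},\PP_{Y_t}^{\otimes m}\big)+\int_0^Td_{3,1}\big(\PP_{(Z^{i,i}_t)_{i\le m}},\PP_{Z_t}^{\otimes m}\big)dt\\
\le\sup_{t\le T}\varepsilon^Y_t+\int_0^T\varepsilon^Z_tdt+(1+T)\frac{m(m-1)}n+C\frac{\sqrt m}n .
\end{multline*}
If $\Phi^Y_{t,\varphi}$ and $\Phi^Z_{t,\varphi}$ belong to $\mathcal M_2$ uniformly in $t$ and $\varphi\in\mathcal F$, then the right side is at most $C_m/n$.
\end{theorem}

\begin{proof}
Since $|\sigma|^2=\Tr\alpha$ grows at most linearly, Lemma~\ref{lem:lift} applies. The test functions are $1$-Lipschitz, so replacing $(Y^i,Z^{i,i})_{i\le m}$ by $(U^i,V^i)_{i\le m}$ costs $C\sqrt m/n$.

Next, $\Phi^Y_{t,\varphi}(\theta^n_t)$ is the average of $\varphi(U^{j_1}_t,\dots,U^{j_m}_t)$ over all $n^m$ tuples of indices. A fraction at most $m(m-1)/(2n)$ of them have a repeated index. By exchangeability and $|\varphi|\le1$,
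\[
\big|\E\Phi^Y_{t,\varphi}(\theta^n_t)-\E\varphi(U^1_t,\dots,U^m_t)\big|\le m(m-1)/n .
\]
Also, $\Phi^Y_{t,\varphi}(\theta_t)=\langle\varphi,\PP_{Y_t}^{\otimes m}\rangle$. The same statements hold for $Z$ and $V$, which proves the inequality. The last assertion follows from Proposition~\ref{prop:weak}.
\end{proof}

\begin{remark}
Both alternatives in \cite[Theorem 5.12]{GHW} imply the hypotheses of Theorem~\ref{thm:weak}. In the first, $b$, $\sigma$ and the functionals have third-order regularity and $\sigma$ is bounded, so $\alpha\in\mathcal M_2$ by the product rule. The second consists of our hypotheses together with further bounds on time derivatives and mixed derivatives.
\end{remark}

\end{document}
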